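\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FLe}{\mathrm{FL}_{e}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\lex}{\times_{\mathrm{lex}}}

\begin{document}
\begin{frontmatter}

\title{Amalgamation bases and varieties with amalgamation for odd and even involutive residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenei proved the Amalgamation Property for the idempotent-symmetric odd or even involutive commutative residuated chains that have a fixed finite number of positive idempotents and divisible layer groups.
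We replace these hypotheses by a necessary and sufficient condition: an odd or even chain is an amalgamation base if and only if every prime root missing from one of its layers is ruled out by a later layer.
In particular, the layer-divisible chains amalgamate with no bound on the number of idempotents and with no symmetry assumption.
We then determine all varieties generated by odd or even chains that have the Amalgamation Property.
There are exactly $529$ of them, and $26$ consist of odd algebras.
The largest is generated by the idempotent-symmetric chains whose distinguished subgroups are pure.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Lattice-ordered groups, Heyting algebras, MV-algebras and Sugihara monoids can all be treated as residuated lattices, whose varieties are the algebraic counterparts of substructural logics \cite{GJKO}.
In the commutative case a variety has the Amalgamation Property (AP) exactly when its logic has deductive interpolation \cite{MMT}.
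Since Maksimova's work on Heyting algebras \cite{Mak}, a standard goal has been to list all subvarieties of a given variety that have AP.
In the semilinear setting this has been done for Sugihara monoids, where there are nine \cite{MM}, and for BL-algebras \cite{FSBL}; see the survey \cite{FS}.

Odd and even involutive commutative residuated chains include both the Sugihara chains and the linearly ordered abelian groups, whose amalgamation goes back to Pierce \cite{Pierce}.
Jenei represented them by direct systems of ordered abelian groups with additional data, called bunches \cite{JRep,JCat,JDense}.
In \cite{JAm} he showed that discrete layers, distinguished subgroups and incompatible enlargements of the skeleton each obstruct amalgamation.
His positive result \cite[Theorem~5.3]{JAm} gives AP under three restrictions: idempotent-symmetry, a fixed finite number of positive idempotents, and divisibility of all layer groups.
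Among the varieties generated by those classes, only that of abelian lattice-ordered groups has AP \cite[Theorem~6.8]{JAm}.

Our first result, Theorem~\ref{thm:bases}, identifies the chains over which \emph{every} V-formation of odd or even chains can be amalgamated.
The criterion, which we call saturation, is a weak form of divisibility.
It puts no restriction on the skeleton, it allows discrete layers, and every odd or even chain has a saturated extension.
Thus the first two of Jenei's restrictions can be dropped, and the third can be weakened to an exact condition.
The new step is to interleave two skeletons according to the kernels of their transitions.

Our second result, Theorem~\ref{thm:varieties}, lists the varieties generated by odd or even chains that have AP.
Although continuum many varieties are generated by such chains, only $529$ have AP.
They include the nine varieties of \cite{MM} and the abelian lattice-ordered groups.

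The pushout over a common skeleton and the order-extension theorem are taken from \cite{JAm}.
The two V-formations in Proposition~\ref{prop:pure} are versions of examples in \cite{GP,JAm}.
The passage from varieties to essential V-formations of chains is due to Fussner and Santschi \cite{FSBL}, building on \cite{FM}.
Deriving closure rules from small V-formations is the method of \cite{Mak,FSBL}.

Section~\ref{sec:prelim} recalls the representation, and Section~\ref{sec:neg} gives the obstructions.
Section~\ref{sec:push} constructs amalgams, Section~\ref{sec:bases} characterizes the bases, and Section~\ref{sec:var} classifies the varieties.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic setting}

An $\FLe$-algebra $(X,\wedge,\vee,\cdot,\to,t,f)$ is a commutative residuated lattice with unit $t$ and a further constant $f$.
Put $x'=x\to f$.
The algebra is \emph{involutive} if $x''=x$; then $x\to y=(xy')'$.
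A linearly ordered involutive $\FLe$-algebra is \emph{odd} if $f=t$, and \emph{even} if $f$ is the lower cover of $t$.
From now on, a \emph{chain} is such an odd or even algebra.
Embeddings preserve parity.
Congruences correspond, through the class of $t$, to convex subalgebras of the $f$-free reduct \cite{GJKO}.

An \emph{o-group} is a linearly ordered abelian group, written additively.
A subgroup $A\le B$ of an o-group is \emph{pure} if $B/A$ is torsion-free.
In $A\lex B$ the first coordinate dominates.

\subsection{Amalgamation notions}

A \emph{V-formation} over $\mathbf X$ is a pair of embeddings of $\mathbf X$, usually written $\mathbf X\le\mathbf Y,\mathbf Z$.
An \emph{amalgam} consists of embeddings of $\mathbf Y$ and $\mathbf Z$ into one algebra that agree on $\mathbf X$.
An algebra $\mathbf X\in\mathcal K$ is an \emph{amalgamation base} for $\mathcal K$ if every V-formation over $\mathbf X$ in $\mathcal K$ has an amalgam in $\mathcal K$.
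The class has AP if all its members are amalgamation bases.

An extension $\mathbf X\le\mathbf Z$ is \emph{essential} if every nontrivial congruence of $\mathbf Z$ is nontrivial on $\mathbf X$.
A class has the \emph{Essential Amalgamation Property} (EAP) if it amalgamates all its V-formations having an essential leg.

\begin{theorem}[{\cite{FSBL}; see \cite[Section~3]{FS}}]\label{thm:transfer}
A variety of semilinear $\FLe$-algebras has AP if and only if the class of its linearly ordered members has EAP.
\end{theorem}

A class is \emph{universal} if it is closed under isomorphisms, subalgebras and ultraproducts.
An algebra belongs to a universal class as soon as its finitely generated subalgebras do.

\subsection{The representation package}

A \emph{bunch} $\mathbf X$ has a linearly ordered \emph{skeleton} $\kappa_X=\kappa_o\mathbin{\dot\cup}\kappa_I\mathbin{\dot\cup}\kappa_J$ with least element $t$, where $\kappa_o\subseteq\{t\}$.
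It carries a direct system of o-groups $X_u$, the \emph{layers}, with order-preserving \emph{transitions} $\sigma_{uv}\colon X_u\to X_v$ for $u\le v$.
In addition:
\begin{itemize}
\item for $u\in\kappa_I$, a subgroup $H_u=H^X_u\le X_u$ is specified that contains $\sigma_{su}(X_s)$ for all $s<u$;
\item for $u\in\kappa_J$, the group $X_u$ has a least strictly positive element $1_u$, and $\sigma_{uv}(1_u)=0$ for all $v>u$.
\end{itemize}
We put $H_u=X_u$ for $u\notin\kappa_I$, and $1_u=0$ for $u\notin\kappa_J$.
The subgroup $\Z1_u$ is always convex, hence pure.
A transition is \emph{proper} if $u<v$.

An embedding of bunches is an order embedding of skeletons preserving $t$ and the partition, together with o-group embeddings of the layers.
These must commute with the transitions, preserve $1_u$, and preserve both $H_u$ and its complement.

\begin{theorem}[{\cite[Theorem~8.1]{JRep}, \cite{JCat}, \cite[Lemma~10]{JDense}}]
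Chains with their embeddings form a category equivalent to that of bunches with their embeddings.
A chain is odd exactly when $t\in\kappa_o$.
The complements of its idempotents are all idempotent exactly when $\kappa_J=\varnothing$.
\end{theorem}

We identify a chain with its bunch and call it \emph{symmetric} if $\kappa_J=\varnothing$.
We need the following details of the construction in \cite{JRep}.
\begin{enumerate}[(F1)]
\item The skeleton consists of the idempotents $u\ge t$ and is the range of $\tau(x)=x\to x$.
We have $\tau(xy)=\tau(x\to y)=\max(\tau(x),\tau(y))$, and $\tau(x)\le x$ for $x\ge t$.
\item For $u\notin\kappa_I$, the set $\Lambda_u=\tau^{-1}(u)$ is $X_u$.
For $u\in\kappa_I$, it is $X_u$ with a new lower cover $hu'$ inserted for each $h\in H_u$, and $u'$ is idempotent.
The zero of $X_u$ is $u$.
The map $\sigma_{uv}$ is induced by multiplication by $v$, and $vu'=v$ for $u<v$.
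\item In an odd chain, if $g\in X_t$ and $t<u\in\kappa_X$, then $g<u$ if and only if $\sigma_{tu}(g)\le0$.
\item The bunch is uniformly first-order definable in the chain, so the bunch of an ultraproduct is the ultraproduct of the bunches.
\end{enumerate}

\begin{lemma}\label{lem:ess}
An extension of chains $\mathbf X\le\mathbf Z$ is essential in each of these cases:
\begin{enumerate}[(i)]
\item $\mathbf Z$ is even;
\item $\mathbf Z$ is odd, $\kappa_Z$ has a second point $u$, $u\in\kappa_X$, and $\sigma_{tu}$ is injective on $Z_t$;
\item $\mathbf Z$ is odd, $X_t=Z_t=\Z$, and all proper transitions out of $Z_t$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
The $t$-class of a nontrivial congruence is convex and contains an element below $t$.
In the odd case it also contains an element above $t$.
So it suffices that $X$ contain a cover of $t$ in $\mathbf Z$.
In (i) take $f$.
By (F1) and (F3), the upper cover of $t$ is $u$ in (ii), and the positive generator of $Z_t$ in (iii).
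\end{proof}

\begin{lemma}\label{lem:quot}
Let $\mathbf X$ be a symmetric chain.
\begin{enumerate}[(i)]
\item Every proper homomorphic image of $\mathbf X$ is odd.
Its bunch keeps the layers outside some nonempty initial segment $\lambda$ of $\kappa_X$, and replaces those in $\lambda$ by one quotient of $\varinjlim_{u\in\lambda}X_u$, with the induced transitions.
\item For $u\in\kappa_I$, deleting the layers below $u$ and moving $u$ to $\kappa_o$ gives a homomorphic image $\mathbf X/u$.
If $\mathbf X$ is even, every proper image of $\mathbf X$ is an image of $\mathbf X/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-injective surjection $\psi$ identifies $f$ with $t$, and it commutes with $\tau$.
Put $\lambda=\{u\in\kappa_X:\psi(u)=t\}$.
If $\psi$ identifies skeleton points $u<v$, then $\psi(v')=\psi(v\to u)=\psi(v)$.
If it identifies $x<y$ in $\Lambda_v$, where $v>t$, then $y\to x\in\Lambda_v$ lies below $v$, so $\psi(v)=\psi(y\to x)\le\psi(v')$.
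In both cases $v'\le t\le v$ gives $v\in\lambda$.
Hence the layers outside $\lambda$ are kept.
For $u\in\lambda$ we have $\psi(ux)=\psi(u'x)=\psi(x)$, so on $\bigcup_{u\in\lambda}\Lambda_u$ the map $\psi$ factors through the direct limit.
This proves (i).

For $u\in\kappa_I$, the interval $[u',u]$ is a convex subalgebra meeting $\Lambda_u$ in $\{u',u\}$.
By (i), its quotient is $\mathbf X/u$.
In an even chain, $\{f,t\}$ is the least nontrivial convex subalgebra.
\end{proof}

\section{Negative chain-level results}\label{sec:neg}

\subsection{Undecided roots}

\begin{definition}
Let $p$ be a prime and $g\in X_u$.
The element $g$ is \emph{$p$-blocked at $v$} if $v>u$ and
$$
\sigma_{uv}(g)\in(pX_v+\Z1_v)\setminus pH_v .
$$
The chain $\mathbf X$ is \emph{saturated} if, for all $u$ and all primes $p$, every element of $X_u\setminus(pX_u+\Z1_u)$ is $p$-blocked at some point.
\end{definition}

Being $p$-blocked at $v$ means the following.
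If $v\in\kappa_I$, the image of $g$ has a $p$-th root outside $H_v$.
If $v\in\kappa_J$, it is congruent modulo $pX_v$ to $k1_v$ with $p\nmid k$.

\begin{lemma}\label{lem:block}
Let $g\in X_u$ be $p$-blocked at $v$, and let $\mathbf X\le\mathbf Y$.
Then $g$ is $p$-blocked at $v$ in $\mathbf Y$, and $\sigma_{ur}(g)\notin pY_r+\Z1_r$ whenever $r\in\kappa_Y$ and $u\le r<v$.
\end{lemma}

\begin{proof}
Write $\sigma_{uv}(g)=px+k1_v$ with $x\in X_v$.
If this equals $ph$ with $h\in H^Y_v$, then $h-x\in\Z1_v$.
Thus $h\in X_v\cap H^Y_v=H^X_v$, a contradiction.
The second claim follows because $\sigma_{rv}$ maps $pY_r+\Z1_r$ into $pH^Y_v$.
\end{proof}

\begin{proposition}\label{prop:undecided}
Suppose that $g\in X_u\setminus(pX_u+\Z1_u)$ is nowhere $p$-blocked.
Then there are an extension $\mathbf Z$ of $\mathbf X$ over the same skeleton with $g\in pZ_u$, and an extension $\mathbf Y$ in which $g$ is $p$-blocked.
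No chain amalgamates $\mathbf Y$ and $\mathbf Z$ over $\mathbf X$.
If $\mathbf X$ is symmetric, so are $\mathbf Y$ and $\mathbf Z$.
\end{proposition}

\begin{proof}
Put $g_v=\sigma_{uv}(g)$ and work in the ordered divisible hulls, to which the transitions extend.
Define
$$
Z_v=X_v+\Z\,\frac{g_v}{p}\quad(v\ge u),\qquad H^Z_v=H^X_v+\Z\,\frac{g_v}{p}\quad(v>u).
$$
Keep the layers below $u$, and keep $H_u$ if $u\in\kappa_I$.

If $g_v\in pX_v+\Z1_v$, then $v>u$ and $g_v\in pH^X_v$, so nothing is added at $v$.
Otherwise $kg_v/p\in X_v$ only when $p\mid k$, and therefore $H^Z_v\cap X_v=H^X_v$.
Moreover, no $z\in Z_v$ satisfies $0<z<1_v$.
Such a $z$ would equal $x+kg_v/p$ with $x\in X_v$ and $p\nmid k$, and $pz\in\Z1_v$ would give $g_v\in pX_v+\Z1_v$.
Hence $\mathbf Z$ is a bunch extending $\mathbf X$.

Let $\mathbf Y$ have the layers of $\mathbf X$ up to and including $u$, and those of $\mathbf Z$ above $u$.
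Insert a $\kappa_I$-point directly above $u$, with group $Z_u/\Z1_u$, distinguished subgroup $X_u/\Z1_u$, and the induced transitions.
There $g$ is $p$-blocked.
Lemma~\ref{lem:block} excludes an amalgam.
\end{proof}

\subsection{Obstructions inside universal classes}

Call a chain \emph{pure} if it is symmetric and every $H_u$ is pure in its layer.

\begin{proposition}\label{prop:pure}
Every member of a universal class of chains with EAP is pure.
\end{proposition}

\begin{proof}
Suppose that a member has a point $u\in\kappa_J$; take $u=t$ if possible.
Pass to the sub-bunch on $\{t,u\}$ with $\Z1_u$ at $u$, and with trivial bottom layer if $u>t$.
An ultrapower contains the corresponding bunch with $\Z\lex\Z$ at $u$, where $1_u=(0,1)$.
Embed this bunch into itself in two ways, fixing $1_u$ and sending $(1,0)$ to $(2,0)$ and to $(2,1)$.
Both embeddings are essential by Lemma~\ref{lem:ess}.
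An amalgam would contain $y,z$ with $2y=2z+1_u$, and then $0<y-z<1_u$.
So all members are symmetric.

If some $H_u$ is not pure, we obtain in the same way a member $\mathbf Y$ with $(Y_u,H_u)=(\Z,m\Z)$, where $m\ge2$, and with trivial bottom layer if $u>t$.
Its sub-bunch $\mathbf X$ with $X_u=m\Z$ has $H_u=X_u$.
Multiplication by $m$ is an essential embedding of $\mathbf X$ into a copy $\mathbf Z$ of itself.
In an amalgam, torsion-freeness identifies the positive generators of $Y_u$ and $Z_u$.
Only one of them belongs to the distinguished subgroup, a contradiction.
\end{proof}

\section{Pushouts and compatible orders}\label{sec:push}

\subsection{Amalgamation over one skeleton}

\begin{theorem}[{\cite[Theorem~4.3]{JAm}}]\label{thm:order}
Consider a direct system of torsion-free partially ordered abelian groups over a linearly ordered set, with order-preserving transitions.
The orders extend to total group orders for which the transitions are still order-preserving.
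\end{theorem}

The next lemma is \cite[Lemma~4.5]{JAm} with two changes: $\kappa_J$-points are allowed, and purity is required on one side only.

\begin{lemma}\label{lem:same}
Let $\mathbf X\le\mathbf Y,\mathbf Z$ have the same skeleton, and let each $X_r$ be pure in at least one of $Y_r$ and $Z_r$.
Then there is an amalgam $\mathbf W$ over this skeleton in which $W_r=Y_r+Z_r$ is the pushout of abelian groups and $H^W_r=H^Y_r+H^Z_r$.
\end{lemma}

\begin{proof}
Directly above each $r\in\kappa_J$ insert a temporary index $r^+$, carrying the quotients of $X_r,Y_r,Z_r$ by $\Z1_r$.
The transitions out of $r$ factor through these quotients, so we still have direct systems, and the purity hypothesis persists.

Form the pushout $W_r$ at every index.
It contains $Y_r$ and $Z_r$, with intersection $X_r$.
It is torsion-free, because $W_r/Z_r\cong Y_r/X_r$ and $W_r/Y_r\cong Z_r/X_r$.
If $y+z=0$ with $0\le y\in Y_r$ and $0\le z\in Z_r$, then $y=-z\in X_r$, so $y=z=0$.
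Hence the sum of the two positive cones defines a partial order on $W_r$.
The induced transitions preserve these orders.
Extend the orders by Theorem~\ref{thm:order}.

For $r\in\kappa_J$, the kernel of $W_r\to W_{r^+}$ is $\Z1_r$.
This subgroup is therefore convex, so $1_r$ is the least strictly positive element of $W_r$.
Now discard the temporary indices.

Proper transitions into $r$ land in $H^W_r$.
If $y=h+k$ with $y\in Y_r$, $h\in H^Y_r$ and $k\in H^Z_r$, then $k\in X_r\cap H^Z_r\subseteq H^Y_r$.
Thus $H^W_r\cap Y_r=H^Y_r$, and the same argument applies to $\mathbf Z$.
\end{proof}

\subsection{Aligning two skeletons}

\begin{lemma}\label{lem:image}
Let $\mathbf X$ be saturated, $\mathbf X\le\mathbf Y$ and $r\in\kappa_Y$.
Let $A_r$ be the union of the subgroups $\sigma_{ur}(X_u)$ for $u\in\kappa_X$, $u\le r$.
Then $A_r+\Z1_r$ is pure in $Y_r$.
If $r\notin\kappa_X$, then $A_r\cap\Z1_r=0$.
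\end{lemma}

\begin{proof}
Let $p$ be prime, and suppose that $a=\sigma_{ur}(g)$ lies in $pY_r+\Z1_r$, where $g\in X_u$.
By Lemma~\ref{lem:block}, $g$ is not $p$-blocked above $r$.
Saturation therefore gives $v\in\kappa_X$ with $u\le v\le r$ and $\sigma_{uv}(g)\in pX_v+\Z1_v$.
Hence $a\in pA_r+\Z1_r$, and even $a\in pA_r$ if $r\notin\kappa_X$.

Consequently, if $py\in A_r+\Z1_r$, then $p(y-b)\in\Z1_r$ for some $b\in A_r$, and so $y\in A_r+\Z1_r$.
This proves purity.
If $r\notin\kappa_X$, an element of $A_r\cap\Z1_r$ is divisible by every prime in $Y_r$, hence in $\Z1_r$, and so it is $0$.
\end{proof}

\begin{lemma}\label{lem:align}
Let $\mathbf X\le\mathbf Y,\mathbf Z$, with $\mathbf X$ saturated and $\kappa_Y\cap\kappa_Z=\kappa_X$.
This V-formation extends to one, $\mathbf X'\le\mathbf Y',\mathbf Z'$, over a linear ordering of $\kappa=\kappa_Y\cup\kappa_Z$, that satisfies the hypothesis of Lemma~\ref{lem:same}.

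The old layers are unchanged.
Each layer $Y'_s$ added to $\mathbf Y$ has $H_s=Y'_s$, and $Y'_s/\Z1_s$ is a quotient of a direct limit of groups $Y_r/\Z1_r$.
The same holds for $\mathbf Z$.
\end{lemma}

\begin{proof}
\emph{The skeleton.}
For $r\in\kappa$ put $c(r)=\{u\in\kappa_X:u\le r\}$ and $L_r=\varinjlim_{u\in c(r)}X_u$.
Let $K_r$ be the kernel of the natural map from $L_r$ to $Y_r$ or $Z_r$, whichever is defined.
It is a convex subgroup, and it is zero for $r\in\kappa_X$.

Order $\kappa$ by comparing first the sets $c(r)$ and then the subgroups $K_r$, both by inclusion.
This is possible because the convex subgroups of an o-group are linearly ordered.
Break ties by listing $\kappa_X$, then $\kappa_Y\setminus\kappa_X$, then $\kappa_Z\setminus\kappa_X$, each in its given order.
The resulting order extends those of $\kappa_Y$ and $\kappa_Z$, and
\begin{equation}\label{eq:K}
r<s\quad\Longrightarrow\quad\text{the map $L_r\to L_s$ sends $K_r$ into $K_s$.}
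\end{equation}
This is clear if $c(r)=c(s)$.
Otherwise $K_r$ already vanishes in $X_v$ for any $v\in c(s)\setminus c(r)$.

\emph{The bunch $\mathbf X'$.}
For an o-group $G$, let $G^{[s]}$ be $G\lex\Z$ with $1_s=(0,1)$ if $s$ is a $\kappa_J$-point, and $G$ otherwise.
Transitions into $G^{[s]}$ will go into the first factor.
Transitions out of it will factor through the first projection.
For $s\notin\kappa_X$ put $X'_s=H_s=(L_s/K_s)^{[s]}$.
By \eqref{eq:K} this defines a bunch.

Lemma~\ref{lem:image} identifies $X'_s$ with the pure subgroup $A_s\oplus\Z1_s$ of $Y_s$ or $Z_s$.
The orders agree because $\Z1_s$ is convex, and this subgroup lies in the distinguished one.
The same lemma gives purity at the points of $\kappa_X$.

\emph{The bunch $\mathbf Y'$.}
For $s\in\kappa_Z\setminus\kappa_X$ let
$$
M_s=\varinjlim_{r\in\kappa_Y,\ r<s}Y_r/\Z1_r ,
$$
and let $j\colon L_s\to M_s$ be the natural order-preserving map.
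Let $N_s$ be the convex hull of $j(K_s)$, and put $Y'_s=H_s=(M_s/N_s)^{[s]}$.

By \eqref{eq:K}, the natural map $M_s\to Y_r$ kills $j(K_s)$ whenever $s<r\in\kappa_Y$.
Its kernel is convex, so it kills $N_s$, and its image lies in $H^Y_r$.
Likewise, $M_s\to M_{s'}$ sends $N_s$ into $N_{s'}$ when $s<s'$ in $\kappa_Z\setminus\kappa_X$.
Thus $\mathbf Y'$ is a bunch extending $\mathbf Y$.

We claim that $j^{-1}(N_s)=K_s$.
First let $x\in X_u$ represent an element of $\ker j$, so that $\sigma_{ur}(x)\in\Z1_r$ for some $r\in\kappa_Y$ with $u\le r<s$.
If $r\in\kappa_X$, then $x$ vanishes in $Z_s$.
If $r\notin\kappa_X$, then $x\in K_r$ by Lemma~\ref{lem:image}, and \eqref{eq:K} applies.
Hence $\ker j\subseteq K_s$.
Now suppose that $x\ge0$ and $j(x)\le j(k)$ with $k\in K_s$.
Then either $x\le k$ or $j(x-k)=0$, and in both cases $x\in K_s$.
This proves the claim.

So $X'_s$ embeds in $Y'_s$.
Construct $\mathbf Z'$ in the same way.
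Each $X'_r$ is generated by $1_r$ and the images of the groups $X_u$ with $u\in c(r)$.
Checking on these generators shows that the layer embeddings commute with the transitions.
\end{proof}

\section{The amalgamation bases}\label{sec:bases}

\begin{theorem}\label{thm:bases}
A chain is an amalgamation base for the class of all odd or even chains if and only if it is saturated.
A symmetric chain is an amalgamation base for the symmetric chains if and only if it is saturated.
Every chain has a saturated extension over the same partitioned skeleton.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:undecided}.
For sufficiency apply Lemma~\ref{lem:align} and then Lemma~\ref{lem:same}.
The amalgam has skeleton $\kappa_Y\cup\kappa_Z$, so it is symmetric when $\mathbf Y$ and $\mathbf Z$ are.

For the last statement, adjoin roots repeatedly by the construction of $\mathbf Z$ in Proposition~\ref{prop:undecided}, taking unions at limit stages.
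Once an element lies in $pX_u+\Z1_u$ or is $p$-blocked, this remains true in all extensions.
Treat every element and every prime in turn, and repeat the whole process $\omega$ times.
The union is saturated.
\end{proof}

Call $\mathbf X$ \emph{layer-divisible} if every $X_u/\Z1_u$ is divisible.
For symmetric chains this is the notion of \cite{JAm}.

\begin{corollary}\label{cor:div}
The class of saturated chains and the class of layer-divisible chains have AP.
Each keeps AP after restriction to one parity, to symmetric chains, to chains with exactly $n<\infty$ positive idempotents, or to any combination of these.
\end{corollary}

\begin{proof}
An amalgam can be saturated without changing its skeleton.
Layer-divisible chains are saturated.
Divisibility passes to quotients, direct limits and pushouts, so the constructed amalgam of layer-divisible chains is layer-divisible.
The listed restrictions hold for $\kappa_Y\cup\kappa_Z$ whenever they hold for $\kappa_X$, $\kappa_Y$ and $\kappa_Z$.
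\end{proof}

\begin{remark}
The layer-divisible symmetric case with fixed $n$ is \cite[Theorem~5.3]{JAm}.
Saturation is strictly weaker than layer-divisibility.
Take an odd point $t$ and a $\kappa_J$-point $v>t$, both carrying $\Z$, with the identity transition.
Every integer at $t$ that is not divisible by $p$ is $p$-blocked at $v$.
\end{remark}

\section{Semilinear varieties with amalgamation}\label{sec:var}

\subsection{Profiles}

We use five \emph{pair types} for an o-group $G$ with a pure subgroup $H$:
$$
\ty0:\ G=0,\qquad \ty h:\ H=G,\qquad \ty g:\ H=0,\qquad \ty c:\ H\text{ convex},\qquad \ty p:\ \text{any pair}.
$$
They are ordered by inclusion: $\ty0<\ty h,\ty g<\ty c<\ty p$.

A \emph{layer type} is a pair type $P$ followed by a \emph{letter} $\ty z$, $\ty i$ or $\ty a$.
A layer $u$ of a pure chain has this type if $(X_u,H_u)$ has type $P$ and, for all $v>u$, the kernel of $\sigma_{uv}$ is as follows.
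Only the twelve combinations shown are used.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
type & $P\ty z$ (any $P$) & $\ty{hi},\ \ty{gi}$ & $\ty{ci}$ & $\ty{ha},\ \ty{ga},\ \ty{pa}$ & $\ty{ca}$\\ \hline
$\ker\sigma_{uv}$ & $X_u$ & $0$ & $H_u$ & arbitrary & $\supseteq H_u$
\end{tabular}
\end{center}

\begin{definition}
A \emph{profile} $\pi=(\ell;\beta;\upsilon)$ is one of the following $90$ expressions, where $P$ and $Q$ range over the pair types for which the layer types exist:
\begin{center}
\begin{tabular}{l|l}
$(1;P\ty z)$ & $5$\\
$(2;P\ty z;Q\ty z)$, and $(2;P\ty i;Q\ty z)$ with $Q\ge\ty h$ & $25+9$\\
$(\infty;P\ty z;\upsilon)$ with $\upsilon\in\{Q\ty z,\ty{hi},\ty{ha},\ty{pa}\}$ & $40$\\
$(\infty;P\ty i;\ty{hi})$, $(\infty;P\ty a;\ty{ha})$, $(\infty;P\ty a;\ty{pa})$ & $3+4+4$
\end{tabular}
\end{center}
Let $\mathcal E(\pi)$ be the class of even pure chains with at most $\ell$ layers, whose bottom layer has type $\beta$ and whose other layers have type $\upsilon$.
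Here $\ell=\infty$ imposes no bound.
If $\beta$ has pair type $\ty0$ or $\ty h$, let $\mathcal O(\pi)$ be the corresponding class of odd chains.
\end{definition}

These classes are universal by (F4).
Put $\mathcal T=\mathcal O(1;\ty{0z})$, the class of trivial chains, and $\mathcal A=\mathcal O(1;\ty{hz})$, the class of o-groups.

\subsection{Every profile amalgamates}

\begin{proposition}\label{prop:suff}
All classes $\mathcal E(\pi)$ and $\mathcal O(\pi)$ have AP.
\end{proposition}

\begin{proof}
Let $\mathbf X\le\mathbf Y,\mathbf Z$ lie in the class.
Tensor all layers and distinguished subgroups with $\Q$.
By purity this extends the V-formation, and it preserves the layer types.
So we may assume that all these groups are $\Q$-vector spaces.

First, each pair type has AP.
For $\ty0,\ty h,\ty g,\ty p$ this is Lemma~\ref{lem:same} with one layer.
For $\ty c$, choose a vector-space complement $C_X$ of $H^X$, and extend it to complements $C_Y$ of $H^Y$ and $C_Z$ of $H^Z$.
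The three groups become $C\lex H$, compatibly with the inclusions.
Amalgamate the two factors separately.

Next we simplify the bottom type.
If $\beta$ has letter $\ty z$, amalgamate the bottom pairs, and separately amalgamate the V-formation with its bottom layers replaced by $0$.
Join the results by zero transitions.
This settles $\ell=1$, and for $\ell>1$ it reduces $P\ty z$ to $\ty{0z}$.

If $\beta$ is $\ty{ci}$ or $\ty{ca}$, split the bottom layers as $C\lex H$.
The sub-bunches with bottom layer $C$ have bottom type $\ty{gi}$ or $\ty{ga}$.
Given an amalgam of these, multiply its bottom layer lexicographically by an amalgam of the three groups $H$.
Take this new factor as the distinguished subgroup, and let the proper transitions kill it.
Four cases remain.

\begin{enumerate}[(1)]
\item $\beta=\ty{0z}$ and $\upsilon=Q\ty z$.
Amalgamate the skeletons as ordered sets, using at most $\ell$ points.
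Fill the missing layers with $0$, and amalgamate the pairs one point at a time.

\item $\ell=2$ and $\beta\in\{\ty{hi},\ty{gi}\}$.
To each of the three bunches that has only one layer $G$, add an upper layer $(G,G)$ with the identity transition.
The inclusions extend.
Amalgamate the upper pairs in a pair $(L,M)$ of the required type.
Take $M$ as bottom layer, with the inclusion as transition, and with distinguished subgroup $M$ or $0$ as $\beta$ requires.

\item $\upsilon=\ty{hi}$ and $\beta\in\{\ty{0z},\ty{hi},\ty{gi}\}$.
All transitions are injective.
Amalgamate the direct limits of the three systems in an o-group $L$.
Over any amalgam of the skeletons, put $(L,L)$ at each upper point.
At the bottom put $(0,0)$, $(L,L)$ or $(L,0)$, respectively, and use inclusions as transitions.

\item $\upsilon\in\{\ty{ha},\ty{pa}\}$ and $\beta\in\{\ty{0z},\ty{ha},\ty{ga},\ty{pa}\}$.
The chain $\mathbf X$ is saturated, so Lemmas~\ref{lem:align} and~\ref{lem:same} apply.
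The added layers are divisible, are of pair type $\ty h$, and lie above $t$.
The pair types $\ty0,\ty h,\ty g$ are preserved by the pushouts.
Each $H^W_r$ is divisible, hence pure.
So the amalgam has profile $\pi$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Amalgamation forces a profile}

We shall use the following standard fact.
\begin{enumerate}[(S)]
\item If $S$ is a finite subset of a finitely generated o-group $G$, some homomorphism $G\to\Z$ preserves the sign ($+$, $0$ or $-$) of every element of $S$.
\end{enumerate}
Indeed, no nontrivial nonnegative combination of the strictly positive elements of $\pm S$ vanishes, so a rational linear functional is positive on all of them.
In particular, every o-group embeds in an ultrapower of $\Z$.
The only nonempty universal classes of one-layer odd chains are therefore $\mathcal T$ and $\mathcal A$.

\begin{theorem}\label{thm:profile}
Let $\mathcal K$ be a nonempty universal class of chains of one parity, with EAP.
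If the parity is even, then $\mathcal K=\mathcal E(\pi)$ for some profile $\pi$.
If it is odd, then $\mathcal K$ is $\mathcal O(\pi)$ or $\mathcal O(\pi)\cup\mathcal A$ for some profile $\pi$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pure}, all members are pure.
Let $\ell$ be the largest number of layers of a member if this is $1$ or $2$, and let $\ell=\infty$ otherwise.
In the odd case we may assume $\ell\ge2$, and we call a member \emph{relevant} if it has at least two layers.
In the even case all members are relevant.
It suffices to show that the relevant members are exactly those of a profile class.

The bottom layer has \emph{level} $0$ and all other layers have level $1$.
A nonzero element of a layer has \emph{kind} $\ty h$ if it lies in the distinguished subgroup, and kind $\ty g$ otherwise.
Let $P_i$ be the least pair type that covers all level-$i$ layers of relevant members.
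Kind $\varepsilon$ occurs in these layers exactly when $P_i\ge\varepsilon$.

Write $[n]=\{0<\dots<n\}$.
For $i\in\{0,1\}$ and a kind $\varepsilon$, we use these test bunches, of the parity of $\mathcal K$.
\begin{itemize}
\item $\mathbf T_n$ has skeleton $[n]$ and trivial layers.
\item $\mathbf E_i^\varepsilon$ has skeleton $[i]$, is trivial below $i$, and has at $i$ the group $\Z$ with a generator of kind $\varepsilon$.
\item $\mathbf D_i^\varepsilon$ adds to $\mathbf E_i^\varepsilon$ a trivial layer $i+1$, so the generator \emph{dies}.
\item $\mathbf L_i^\varepsilon$ adds to $\mathbf E_i^\varepsilon$ the layer $(\Z,\Z)$ at $i+1$ with the identity transition, so the generator \emph{survives}.
\item If $P_i=\ty p$, then $\mathbf U_i$ is a fixed member of $\mathcal K$ on $[i]$, trivial below $i$, with elements $0<b<a$ at $i$ of kinds $\ty g$ and $\ty h$, respectively.
\end{itemize}
Thus $\mathbf D_i^\varepsilon\in\mathcal K$ exactly when, in some member, a proper transition kills an element of level $i$ and kind $\varepsilon$.
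Similarly, $\mathbf L_i^\varepsilon\in\mathcal K$ exactly when such an element survives some proper transition.

In the even case all V-formations are essential.
In the odd case kind $\ty g$ does not occur at level $0$, and every V-formation below has a leg covered by Lemma~\ref{lem:ess}(ii), with one exception noted in (R1).

If $\ell=\infty$, then every $\mathbf T_n$ lies in $\mathcal K$.
Indeed, identifying the top point of $\mathbf T_n$ with the point $1$ of $\mathbf T_2$ and amalgamating produces at least $n+2$ layers.

\medskip\noindent
\emph{Step 1: closure rules.}
\begin{enumerate}[(R1)]
\item \emph{If $\mathbf D_i^\varepsilon,\mathbf L_i^\varepsilon\in\mathcal K$, then $\mathbf D_1^{\ty h}\in\mathcal K$.}

Amalgamate over $\mathbf E_i^\varepsilon$; for odd chains and $i=0$, use Lemma~\ref{lem:ess}(iii).
The layer at which the generator survives must precede the one at which it dies.
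Its image in the former has level $1$ and kind $\ty h$.

\item \emph{If $\ell=\infty$ and $\mathbf L_i^\varepsilon\in\mathcal K$, then $\mathbf L_1^{\ty h}\in\mathcal K$.}

Amalgamate with $\mathbf T_{i+2}$ over $\mathbf T_{i+1}$, so as to insert a point between $i$ and $i+1$.
Take the image of the generator at that point.

\item \emph{If $\mathbf L_i^\varepsilon,\mathbf D_1^{\ty h}\in\mathcal K$, then $\mathbf D_i^\varepsilon\in\mathcal K$.}

Amalgamate over $\mathbf E_1^{\ty h}$, placed at the top layer of $\mathbf L_i^\varepsilon$.

\item \emph{If $\mathbf L_i^{\ty h}\in\mathcal K$ and $P_i\ge\ty g$, then $\mathbf L_i^{\ty g},\mathbf D_i^{\ty g}\in\mathcal K$ and $P_i=\ty p$.}

Amalgamate $\mathbf L_i^{\ty h}$ and $\mathbf E_i^{\ty g}$ over $\mathbf T_i$, and call the generators $a$ and $b$.
Both $b$ and $a+b$ have kind $\ty g$, and one of them survives at $i+1$.
So $\mathbf L_i^{\ty g}\in\mathcal K$.

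Now amalgamate $\mathbf L_i^{\ty h}$ and $\mathbf L_i^{\ty g}$ over their sub-bunch on $[i+1]$ that has $\Z$ at the top and is trivial elsewhere.
Their positive generators $a,b$ have the same image at $i+1$.
Hence $b-a$ has kind $\ty g$ and dies.
Since $a$ survives, $|b-a|<a$, so the distinguished subgroup is not convex.

\item \emph{If $P_i=\ty p$ and $\mathbf L_i^{\ty g}\in\mathcal K$, then $\mathbf L_i^{\ty h}\in\mathcal K$.}

Amalgamate with $\mathbf U_i$, identifying the positive generator with $b$.
Then $a>b$ survives too.
\end{enumerate}

\noindent
\emph{Step 2: the profile.}
If no $\mathbf L_i^\varepsilon$ lies in $\mathcal K$, assign the type $P_i\ty z$ to level $i$.
Otherwise there are two cases.

Suppose that $\mathbf D_1^{\ty h}\notin\mathcal K$.
By (R1), no kind can both die and survive at level $i$.
If $\mathbf L_i^{\ty h}\in\mathcal K$, then (R4) forces $P_i=\ty h$, and level $i$ has type $\ty{hi}$.
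If not, then $\mathbf L_i^{\ty g}\in\mathcal K$, and every proper transition out of level $i$ has the distinguished subgroup as its kernel.
The type is then $\ty{gi}$ or $\ty{ci}$.

Suppose that $\mathbf D_1^{\ty h}\in\mathcal K$.
Assign the type $P_i\ty a$.
This is legitimate when $P_i=\ty c$, because (R4) then excludes $\mathbf L_i^{\ty h}$.

In both cases, using (R5) when $P_i=\ty p$, we have
\begin{equation}\label{eq:long}
\mathbf L_i^{\ty h}\in\mathcal K\ \text{ if }P_i\in\{\ty h,\ty p\},\qquad
\mathbf L_i^{\ty g}\in\mathcal K\ \text{ if }P_i\in\{\ty g,\ty c\}.
\end{equation}

We check that these types form a profile.
If level $0$ does not have letter $\ty z$, then $P_1\ge\ty h$.
For $\ell=2$, level $1$ has letter $\ty z$ and the letter $\ty a$ cannot occur.
For $\ell=\infty$, if either level has a letter other than $\ty z$, then $\mathbf L_1^{\ty h}\in\mathcal K$ by (R2).
Level $1$ then has type $\ty{hi}$, $\ty{ha}$ or $\ty{pa}$ by (R4), and level $0$ has either the same letter or $\ty z$.
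So all relevant members of $\mathcal K$ satisfy a profile $\pi$.

\medskip\noindent
\emph{Step 3: a generating bunch.}
Fix $n<\ell$, with $n\ge1$ in the odd case.
The profile assigns a layer type to each point of $[n]$.
Call a point a \emph{$P$-point} if its assigned pair type is $P$.

Cut $[n]$ into \emph{blocks} after every point with letter $\ty z$.
In a block $[m,k]$ with $m<k$ we have $m\le1$ and $k=n$, and all points after $m$ have pair type at least $\ty h$.
A $\ty0$-point is a block by itself and needs no attention.

For any other block $[m,k]$, put $\Delta=[m,k]$ if $m$ has letter $\ty a$, and $\Delta=\{k\}$ otherwise.
All $\ty p$-points of the block lie in $\Delta$.
Put $\varepsilon=\ty h$ if $m$ is an $\ty h$- or $\ty p$-point, and $\varepsilon=\ty g$ otherwise.
We construct $\mathbf W\in\mathcal K$ on $[n]$ containing, for each block, the following strictly positive elements.
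\begin{enumerate}[(a)]
\item For each $v\in\Delta$, an element $a_v\in W_m$ of kind $\varepsilon$ that is nonzero at $v$ and zero at all points after $v$.
\item For each $\ty c$- or $\ty p$-point $u$, an element $c_u\in W_u$ killed by all proper transitions.
It has kind $\ty h$ if $u=m$ is a $\ty c$-point, and kind $\ty g$ otherwise.
At a $\ty p$-point, $c_u<\sigma_{mu}(a_u)$.
\end{enumerate}

Start with $\mathbf T_n$ and amalgamate test bunches into it one at a time, restricting the skeleton to $[n]$ after each step.
Unless stated otherwise, the common part has the skeleton of the test bunch and trivial layers.

In the odd case, if $a_0$ is required, add it first, using $\mathbf D_0^{\ty h}$.
This bunch is in $\mathcal K$ by the definition of $P_0$ or by (R3), and the leg into $\mathbf T_n$ is essential.
In all later steps the leg into the test bunch is essential.

For a one-point block $\{m\}$, place a copy of $\mathbf E_{\min(m,1)}^\varepsilon$ at $m$.
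Its generator dies because $m$ is the top point or has letter $\ty z$.
For a longer block, $\mathbf L_m^\varepsilon\in\mathcal K$ by \eqref{eq:long}.
To obtain $a_v$ with $v>m$, place the last two points of $\mathbf L_m^\varepsilon$ at $m$ and $v$.
If $v<n$, the letter is $\ty a$, and we then place $\mathbf D_1^{\ty h}$ at $v,v+1$, identifying its generator with $\sigma_{mv}(a_v)$.
To obtain $a_m$ when $m\in\Delta$, place $\mathbf D_m^\varepsilon$ at $m,m+1$; it is available by (R3).

At a $\ty c$-point $u$, obtain $c_u$ from the appropriate $\mathbf E$.
It dies because either $u=n$, or $u=m$ and the profile kills $H_m$.
At a $\ty p$-point $u$, use $\mathbf U_{\min(u,1)}$, identify its element $a$ with $\sigma_{mu}(a_u)$, and put $c_u=b$.
This element dies because kernels are convex.

\medskip\noindent
\emph{Step 4: approximation.}
Let $\mathbf X$ satisfy $\pi$ and have skeleton $[n]$ and finitely generated layers.
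Let $S_u\subseteq X_u$ be finite sets with $\sigma_{uv}(S_u)\subseteq S_v$.
We define homomorphisms $\theta_u\colon X_u\to W_u$ that commute with the transitions and, on $S_u$, preserve signs and both membership and non-membership in $H_u$.
They need not preserve the order elsewhere.
Transitions between different blocks vanish in $\mathbf X$ and in $\mathbf W$, so we may work in one block $[m,k]$.

Apply (S) to $X_u$ or to $X_u/H_u$.
Give the latter the quotient order at a $\ty c$-point, and any total group order at a $\ty p$-point.
This yields the following homomorphisms into $\Z$.
\begin{itemize}
\item For $v\in\Delta$, the map $\varphi_v$ preserves signs on $S_v$.
If $v=m$ is a $\ty c$-point, we require instead that it vanish on $H_m$ and preserve signs on $S_m\setminus H_m$.
\item If $u=m$ is a $\ty c$-point, $\chi_u$ preserves signs on $S_u$.
At every other $\ty c$- or $\ty p$-point, $\chi_u$ vanishes on $H_u$ and is nonzero on $S_u\setminus H_u$, with the correct sign if $u$ is a $\ty c$-point.
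\end{itemize}
Choose an integer $N\ge1$ exceeding all $|\chi_u(x)|$ with $x\in S_u$, and put
$$
\Sigma_u(x)=\sum_{v\in\Delta,\ v\ge u}\varphi_v(\sigma_{uv}x)\,\sigma_{mu}(a_v),
\qquad
\theta_u(x)=N\Sigma_u(x)+\chi_u(x)c_u .
$$
The last term is omitted at $\ty h$- and $\ty g$-points.
For $u<w$, the transition $\sigma_{uw}$ kills $c_u$ and the summands with $v<w$.
Also $\chi_w$, when present, vanishes on $\sigma_{uw}(X_u)\subseteq H_w$.
Hence $\sigma_{uw}\theta_u=\theta_w\sigma_{uw}$.

Let $0\ne x\in S_u$.
If $u=m$ is a $\ty c$-point and $x\in H_m$, then $\Sigma_u(x)=0$, and $\theta_u(x)=\chi_u(x)c_u$ has the right sign and kind.

Otherwise let $v$ be the last point of the block with $\sigma_{uv}x\ne0$.
The profile ensures that $v\in\Delta$.
Since
$$
\sigma_{uv}\Sigma_u(x)=\varphi_v(\sigma_{uv}x)\,\sigma_{mv}(a_v),
$$
the element $\Sigma_u(x)$ has the sign of $x$.
It remains to account for the last term of $\theta_u(x)$ and for the kind.
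\begin{itemize}
\item At an $\ty h$- or $\ty g$-point there is no last term, and all nonzero elements have the same kind.
\item At a $\ty p$-point, $|\Sigma_u(x)|\ge\sigma_{mu}(a_u)>c_u$.
Indeed, $\Sigma_u(x)$ is a nonzero multiple of $\sigma_{mu}(a_u)$ if $v=u$, and survives longer than that element if $v>u$.
By the choice of $N$, the sign is correct.
Since $\Sigma_u(x)\in H^W_u$ and $H^W_u$ is pure, $\theta_u(x)\in H^W_u$ exactly when $\chi_u(x)=0$, that is, when $x\in H^X_u$.
\item At a $\ty c$-point $u>m$, the last term is zero or has the sign of $x$.
The kind is checked as at a $\ty p$-point.
\item At a $\ty c$-point $u=m$, we have $x\notin H^X_m$, and both terms have the sign of $x$.
The last term lies in $H^W_m$.
The element $N\Sigma_u(x)$ does not, because it either survives a proper transition or is a nonzero multiple of $a_m$.
\end{itemize}

The families $(S_u)$ form a directed set.
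Take an ultrafilter on it containing all principal up-sets.
The maps $\theta_u$ then induce an embedding of $\mathbf X$ into the corresponding ultrapower of $\mathbf W$, so $\mathbf X\in\mathcal K$.

Finally, any finitely many elements of a relevant chain satisfying $\pi$ lie in a sub-bunch of this form, for some $n$.
As $\mathcal K$ is universal, it contains every such chain.
\end{proof}

Different profiles define different classes: the test bunches detect $\ell$, the pair types and the letters.

\subsection{The classification}

\begin{proposition}\label{prop:odd}
Exactly $26$ nonempty universal classes of odd chains are closed under homomorphic images and have EAP.
They are:
\begin{center}
\begin{tabular}{l|r}
$\mathcal T$ and $\mathcal A$ & $2$\\
$\mathcal S^\ell=\mathcal O(\ell;\ty{0z};\ty{0z})$ for $\ell\in\{2,\infty\}$, and $\mathcal S^\infty\cup\mathcal A$ & $3$\\
$\mathcal N^2_Q=\mathcal O(2;\ty{0z};Q\ty z)\cup\mathcal A$ for any $Q$ & $5$\\
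$\mathcal Z^\ell_Q=\mathcal O(\ell;\ty{hz};Q\ty z)$ for $\ell\in\{2,\infty\}$ and any $Q$ & $10$\\
$\mathcal I^2_Q=\mathcal O(2;\ty{hi};Q\ty z)$ for $Q\ge\ty h$, and $\mathcal I^\infty_{\ty h}=\mathcal O(\infty;\ty{hi};\ty{hi})$ & $4$\\
$\mathcal R^\infty_Q=\mathcal O(\infty;\ty{ha};Q\ty a)$ for $Q\in\{\ty h,\ty p\}$ & $2$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
The listed classes are closed under homomorphic images by Lemma~\ref{lem:quot}(i).
Those of the form $\mathcal O(\pi)$ have AP by Proposition~\ref{prop:suff}.
The others are $\mathcal O(\pi)\cup\mathcal A$ with $\beta=\ty{0z}$, where the two parts share only the trivial chain.
A V-formation over a nontrivial chain therefore lies in one part.
An essential extension of the trivial chain is trivial.
So these unions have EAP.

Conversely, apply Theorem~\ref{thm:profile}.
If $\beta$ has pair type $\ty h$, then $\mathcal A\subseteq\mathcal O(\pi)$ already.
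By Lemma~\ref{lem:quot}(ii), the quotients at the point $1$ of $\mathbf E_1^\varepsilon$, $\mathbf D_1^\varepsilon$ and $\mathbf L_1^\varepsilon$ are $\mathbf E_0^{\ty h}$, $\mathbf D_0^{\ty h}$ and $\mathbf L_0^{\ty h}$.
So if $\upsilon\ne\ty{0z}$, the class contains $\mathcal A$.
If moreover $\ell=\infty$, then $\beta$ has pair type $\ty h$ and the same letter as $\upsilon$.
Only the listed classes meet these conditions.
\end{proof}

For a class $\mathcal E$ of even pure chains put $\mathcal E^\circ=\{\mathbf X/t:\mathbf X\in\mathcal E\}$.
The passage to $\mathbf X/t$ just forgets $H_t$.

\begin{theorem}\label{thm:varieties}
A variety generated by odd or even chains has AP if and only if its linearly ordered members form a class $\mathcal O\cup\mathcal E$ such that
\begin{enumerate}[(i)]
\item $\mathcal O$ is one of the $26$ classes of Proposition~\ref{prop:odd};
\item $\mathcal E$ is empty or is one of the $90$ classes $\mathcal E(\pi)$;
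\item $\mathcal E^\circ\subseteq\mathcal O$.
\end{enumerate}
Each such pair $(\mathcal O,\mathcal E)$ arises from exactly one variety.
There are exactly $529$ of these varieties, including the trivial one, and exactly $26$ consist of odd algebras.
The largest is generated by all pure chains.
\end{theorem}

\begin{proof}
The linearly ordered members of a semilinear variety are its finitely subdirectly irreducible members.
Odd or even chains are closed under homomorphic images, subalgebras and ultraproducts.
By J\'onsson's Lemma, the varieties in question therefore correspond bijectively to the nonempty universal classes of chains that are closed under homomorphic images.

Write such a class as $\mathcal O\cup\mathcal E$ according to parity.
By Theorem~\ref{thm:transfer}, the variety has AP exactly when both parts have EAP.
In that case all chains are pure.
For pure chains, Lemma~\ref{lem:quot} shows that the union is closed under images exactly when $\mathcal O$ is and (iii) holds.
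Theorem~\ref{thm:profile} and Propositions~\ref{prop:suff} and~\ref{prop:odd} now give the characterization.
The pair $\mathcal R^\infty_{\ty p}$, $\mathcal E(\infty;\ty{pa};\ty{pa})$ consists of all pure chains.

It remains to count the classes $\mathcal O$ that satisfy (iii) for each $\mathcal E$.
For $\mathcal E=\varnothing$ there are $26$.
For $\mathcal E(1;\ty{0z})$ there are also $26$.
For each of the other four profiles with $\ell=1$, the condition is $\mathcal A\subseteq\mathcal O$, which holds for $23$ classes.

For $\ell\ge2$, the class $\mathcal O$ must allow $\ell$ layers, and its upper pair type must contain that of $\upsilon$.
The transitions impose the following further conditions.
\begin{itemize}
\item The bottom type $\ty{0z}$ imposes nothing.
Any other $P\ty z$ requires a class $\mathcal Z$ or $\mathcal R$.
The types $\ty{hi}$ and $\ty{gi}$ require a class $\mathcal I$ or $\mathcal R$.
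The types $\ty{ci}$ and $P\ty a$ require a class $\mathcal R$.
\item When $\ell=\infty$, an upper type $Q\ty z$ with $Q\ne\ty0$ requires a class $\mathcal Z$ or $\mathcal R$.
The type $\ty{hi}$ requires a class $\mathcal I$ or $\mathcal R$, and $Q\ty a$ requires a class $\mathcal R$.
\end{itemize}
The table gives the resulting numbers, with columns indexed by $\upsilon$.
Each row total is multiplied by the number $\#$ of bottom types in that row.
\begin{center}
\small
\begin{tabular}{c|l|c|cccccccc|r}
$\ell$&$\beta$&$\#$&$\ty{0z}$&$\ty{hz}$&$\ty{gz}$&$\ty{cz}$&$\ty{pz}$&$\ty{hi}$&$\ty{ha}$&$\ty{pa}$&total\\ \hline
$2$&$\ty{0z}$&1&24&15&12&9&5&&&&65\\
$2$&$P\ty z$, $P\ne\ty0$&4&12&8&7&5&3&&&&140\\
$2$&$\ty{hi},\ty{gi}$&2&&6&&3&2&&&&22\\
$2$&$\ty{ci}$&1&&2&&1&1&&&&4\\ \hline
$\infty$&$\ty{0z}$&1&10&5&4&3&2&3&2&1&30\\
$\infty$&$P\ty z$, $P\ne\ty0$&4&7&5&4&3&2&2&2&1&104\\
$\infty$&$\ty{hi},\ty{gi}$&2&&&&&&3&&&6\\
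$\infty$&$\ty{ci}$&1&&&&&&2&&&2\\
$\infty$&$P\ty a$&4&&&&&&&2&1&12
\end{tabular}
\end{center}
The sum is $26+(26+4\cdot23)+231+154=529$.
\end{proof}

By the equivalence of AP and deductive interpolation \cite{MMT}, we obtain the following.

\begin{corollary}
The logic of odd semilinear involutive $\FLe$-algebras has exactly $26$ axiomatic extensions with the deductive interpolation property, counting the inconsistent one.
\end{corollary}

\begin{remark}
When all layer groups are trivial, $\mathcal O$ is one of $\mathcal T,\mathcal S^2,\mathcal S^\infty$.
The four choices for $\mathcal E$ (empty, or $\ell=1,2,\infty$) then contribute $3+3+2+1=9$ varieties, in agreement with \cite{MM}.

For a set $\Pi$ of primes, consider the symmetric odd chains in which no $X_u/H_u$ has $p$-torsion for $p\in\Pi$.
They form a universal class closed under homomorphic images, and different sets $\Pi$ give different classes.
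So the $26$ odd varieties with AP lie among continuum many.
\end{remark}

\section{Conclusion}

For an individual odd or even chain, the only obstacle to being an amalgamation base is a missing prime root that no later layer rules out.
Infinite skeletons, new skeleton points and discrete layers cause no further difficulty.
For varieties, AP excludes discrete layers and impure distinguished subgroups, and it then forces one of finitely many patterns of subgroups and kernels.
The classification concerns the signature without lattice bounds.
It does not cover varieties with linearly ordered members that are neither odd nor even.

\begin{thebibliography}{99}

\bibitem{FM} W.~Fussner, G.~Metcalfe, Transfer theorems for finitely subdirectly irreducible algebras, J. Algebra 640 (2024) 1--20.

\bibitem{FS} W.~Fussner, S.~Santschi, Amalgamation in semilinear residuated lattices, arXiv:2407.21613.

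\bibitem{FSBL} W.~Fussner, S.~Santschi, Interpolation in H\'ajek's basic logic, Ann. Pure Appl. Logic 176 (2025) 103615.

\bibitem{GJKO} N.~Galatos, P.~Jipsen, T.~Kowalski, H.~Ono, Residuated Lattices: An Algebraic Glimpse at Substructural Logics, Elsevier, 2007.

\bibitem{GP} A.~M.~W.~Glass, K.~R.~Pierce, Existentially complete abelian lattice-ordered groups, Trans. Amer. Math. Soc. 261 (1980) 255--270.

\bibitem{JAm} S.~Jenei, Amalgamation in classes of involutive commutative residuated lattices, arXiv:2012.14181.

\bibitem{JRep} S.~Jenei, Group representation for even and odd involutive commutative residuated chains, Studia Logica 110 (2022) 881--922.

\bibitem{JCat} S.~Jenei, A categorical equivalence for odd or even involutive $\FLe$-chains, arXiv:2304.03008.

\bibitem{JDense} S.~Jenei, Densification in classes of involutive commutative residuated lattices, arXiv:2312.05845.

\bibitem{Mak} L.~L.~Maksimova, Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras, Algebra and Logic 16 (1977) 427--455.

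\bibitem{MM} E.~Marchioni, G.~Metcalfe, Craig interpolation for semilinear substructural logics, Math. Log. Q. 58 (2012) 468--481.

\bibitem{MMT} G.~Metcalfe, F.~Montagna, C.~Tsinakis, Amalgamation and interpolation in ordered algebras, J. Algebra 402 (2014) 21--82.

\bibitem{Pierce} K.~R.~Pierce, Amalgamations of lattice ordered groups, Trans. Amer. Math. Soc. 172 (1972) 249--260.

\end{thebibliography}
\end{document}
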